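# The sharp order in the Bezdek–Litvak cylinder covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezdek and Litvak proved that if finitely many cylinders cover a convex body in $\mathbb R^d$, then their relative cross-sectional volumes sum to at least $1/d$. We improve this to $0.38\,d^{-3/4}$. The exponent is optimal: the cube has a finite cover with sum less than $7d^{-3/4}$. We also improve $1/d$ in every dimension, and in particular the bound $1/3$ in Bang's three-dimensional problem.

## 1. Introduction

We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure in the appropriate dimension. The orthogonal projection onto $u^\perp$ is $P_u$. A *cylinder* in $\mathbb R^d$ is a set $C=B+\mathbb Ru$, where $|u|=1$ and $B\subset u^\perp$ is measurable. For a convex body $K$, put

$$\operatorname{crv}_K(C)=\frac{|B|}{|P_uK|},\qquad b(K)=\inf\Big\{\sum_{i=1}^N\operatorname{crv}_K(C_i):\ N<\infty,\ K\subset\bigcup_{i=1}^N C_i\Big\}.$$

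Both quantities are affine invariant. Let $b_d$ be the infimum of $b(K)$ over convex bodies $K\subset\mathbb R^d$.

### Previous results

Bang [3] asked whether cylinders covering a body in $\mathbb R^3$ must have total base area at least half the area of its smallest projection. Bezdek and Litvak [6, Theorem 3.1] proved that

$$b_d\ge 1/d,$$

and that $b(K)=1$ for ellipsoids. They extended this to multiple coverings in [7].

To my knowledge, $1/d$ has remained the best general lower bound for every $d\ge3$. The case $d=2$ is the planar affine plank problem, where Bakaev and Yehudayoff [4] proved $b_2\ge 2/(1+\sqrt2)$. In the other direction, a recent OpenAI preprint [13] answers Bang's question negatively and shows that $b_3<1/2$.

### New results

The main theorem determines $b_d$ up to an absolute constant.

**Theorem A.** *For every $d\ge2$ and every convex body $K\subset\mathbb R^d$,*

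$$b(K)\ge 45^{-1/4}\,d^{-3/4}.$$

*On the other hand, $b([0,1]^d)<7d^{-3/4}$. Hence*

$$0.38\,d^{-3/4}<b_d<7\,d^{-3/4}.$$

The order is therefore the same for centrally symmetric bodies. This contrasts with Ball's plank theorem [1], where symmetry gives the constant $1$.

The lower bound in Theorem A exceeds $1/d$ for $d>45$. A separate argument gives a small gain in all dimensions.

**Theorem B.** *For every $d\ge2$ and $0<q<1$,*

$$b_d\ge\frac{dq^{d-1}-(d-1)q^d}{d-(1-q^d)(1-d^{-1/2})}.$$

*In particular, $b_d>1/d$ for every $d\ge 2$. Moreover, $b_3>0.34$.*

Every cover satisfies $\sum|B_i|\ge b_d\min_u|P_uK|$, so both lower bounds also hold in Bang's original normalization. Sharpness is claimed only for the normalization of [6].

Call $K$ *isotropic* if a uniform random point of $K$ has mean zero and identity covariance. The lower bound in Theorem A rests on the following inequality, which I have not found in the literature.

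**Theorem C.** *If $K\subset\mathbb R^d$ is isotropic, then for every unit vector $u$,*

$$\frac{|P_uK|}{|K|}\le\frac{d}{2\sqrt{d+2}}.$$

### Sources of the methods

We use the thin-shell theorem of Klartag and Lehec [11], with the sharp constant of Chen and Klartag [8, Corollary 1.3]. It states that for $X$ uniform in an isotropic convex body in $\mathbb R^d$,

$$\mathbb E(|X|^2-d)^2\le\frac{4d(d+1)^2}{(d+3)(d+4)}\le 4d. \tag{1}$$

The proof of Theorem C uses the moment-coordinate method from OpenAI's proof of the logarithmic Brunn–Minkowski inequality [15]. Liu, Sun and Xiong [12] adapted that method to centered bodies. Lemmas 4.2–4.4 below are non-even versions of lemmas in [15], and we include their proofs.

Approximating a smooth family of segments by finitely many cylinders is an idea from [14], which treats dimension three under a condition on eigenvalues. Proposition 3.2 works in all dimensions and requires only a bound on the norm of the differential.

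## 2. The lower bound in Theorem A

For a unit vector $u$, put $M_K(u)=|P_uK|/|K|$.

**Lemma 2.1.** *Let $f\ge0$ be a Borel function vanishing outside $K$. Suppose that $M_K(u)\int_\ell f\le L$ for every unit vector $u$ and every line $\ell$ parallel to $u$. Then*

$$b(K)\ge \frac1{L|K|}\int_K f.$$

*Proof.* For $C=B+\mathbb Ru$, Fubini's theorem gives

$$\int_Cf\le \frac{L|B|}{M_K(u)}=L|K|\operatorname{crv}_K(C).$$

Sum this over a cover. ∎

We now deduce the lower bound from Theorem C, which is proved in Section 4. By affine invariance, assume that $K$ is isotropic. Then $M_K(u)\le\sqrt d/2$ for all unit vectors $u$. Take

$$f(x)=\Big(1-\frac{(|x|^2-d)^2}{20d}\Big)_+\mathbf 1_K(x).$$

By (1), $\int_Kf\ge\frac45|K|$.

The integral of $f$ over a line at distance $r$ from the origin is at most $(20d)^{1/4}I(\beta)$, where

$$\beta=\frac{d-r^2}{\sqrt{20d}},\qquad I(\beta)=\int_{\mathbb R}\big(1-(t^2-\beta)^2\big)_+\,dt.$$

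There are three ranges of $\beta$.

- For $\beta\le-1$, $I(\beta)=0$.
- For $|\beta|\le1$, $I(\beta)=\frac8{15}(1+\beta)^{3/2}(3-2\beta)$, which is largest at $\beta=\frac12$.
- For $\beta\ge1$, $I(\beta)=\int_{-1}^1(1-s^2)(s+\beta)^{-1/2}ds$, which is decreasing.

Thus $I\le I(\frac12)=4\sqrt6/5$, and Lemma 2.1 gives

$$b(K)\ge\frac{4/5}{\frac{\sqrt d}{2}\cdot\frac{4\sqrt6}{5}(20d)^{1/4}}=45^{-1/4}d^{-3/4}.\qquad∎$$

## 3. Covering the cube

We sweep out the cube by segments whose slopes form a divergence-free field, and then replace the segments by finitely many cylinders.

Put $n=d-1$, $\Omega=[0,1]^n$ and $K=[-1,1]\times\Omega$. This is an affine image of $[0,1]^d$. For $w\in\mathbb R^n$, the projection of $K$ along $(1,w)$ onto $\{0\}\times\mathbb R^n$ is $\Omega+[-w,w]$, of volume $1+2\|w\|_1$. Hence, for measurable $B\subset\mathbb R^n$,

$$\operatorname{crv}_K\big(\{(t,z+tw):t\in\mathbb R,\ z\in B\}\big)=\frac{|B|}{1+2\|w\|_1}. \tag{2}$$

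We call this set the cylinder of slope $w$ over $B$.

For an $n\times n$ matrix $D$ of operator norm $\|D\|<1$, put

$$\Delta(D)=\max_{|t|\le1}\det(I+tD).$$

### 3.1. From segments to cylinders

The first lemma is a Følner-type growth argument.

**Lemma 3.1.** *Let $\|D\|<1$ and $\eta>0$. There are bounded open Jordan measurable sets $Q\ni0$ and $Q'$ such that*

$$(I+tD)\overline Q\subset Q'\quad(|t|\le1),\qquad |Q'|\le(1+\eta)\Delta(D)|Q|.$$

*Proof.* Let $\mathcal A$ be the vector space of traceless matrices that are real polynomials in $D$. Its elements commute. The power series for the logarithm gives

$$I+tD=e^{c_t}e^{X_t},\qquad X_t\in\mathcal A,\qquad e^{nc_t}=\det(I+tD),$$

with $X_t$ continuous in $t\in[-1,1]$.

Fix a basis of $\mathcal A$, and let $\mathcal B\subset\mathcal A$ be a closed cube centered at $0$ that contains every $X_t$. For integers $k\ge1$, set

$$Q_k=\bigcup_{X\in k\mathcal B}e^X\{|z|<1\}=\Big\{z:\min_{X\in k\mathcal B}|e^{-X}z|<1\Big\}.$$

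The minimum is continuous in $z$, positively homogeneous, and positive for $z\neq0$. So $Q_k$ is bounded, open, star-shaped and Jordan measurable, and $\overline{Q_k}\subset\lambda Q_k$ for every $\lambda>1$.

The cube $k\mathcal B$ is a union of $k^{\dim\mathcal A}$ translates of $\mathcal B$. The maps $e^X$ commute and preserve volume, so $|Q_k|\le k^{\dim\mathcal A}|Q_1|$. Since this growth is polynomial, some $k$ satisfies $|Q_{k+1}|<(1+\eta)|Q_k|$. Also,

$$(I+tD)Q_k\subset e^{c_t}Q_{k+1}\subset\Delta(D)^{1/n}Q_{k+1}.$$

Take $Q=Q_k$ and $Q'=\lambda\Delta(D)^{1/n}Q_{k+1}$, with $\lambda>1$ close enough to $1$. ∎

**Proposition 3.2.** *Let $U:\mathbb R^n\to\mathbb R^n$ be $C^1$, with $\sup\|DU\|<1$. Suppose that $\Omega\subset(\mathrm{id}+tU)(\Omega)$ for all $|t|\le1$. Then*

$$b(K)\le\int_\Omega\omega(y)\,dy,\qquad\text{where }\ \omega(y)=\frac{\Delta(DU(y))}{1+2\|U(y)\|_1}.$$

*Proof.* For $E\subset\Omega$, let $\kappa(E)$ be the infimum of $\sum\operatorname{crv}_K(C_i)$ over finite cylinder covers of

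$$\mathcal S(E)=\{(t,y+tU(y)):y\in E,\ |t|\le1\}.$$

The set function $\kappa$ is monotone and finitely subadditive. By hypothesis, $b(K)\le\kappa(\Omega)$. Fix $\eta>0$.

*Step 1: a crude bound.* Let $E$ be a cube with center $y_0$ and side $r$. Then $\mathcal S(E)$ lies in the cylinder of slope $U(y_0)$ over the ball of radius $\sqrt n\,r$ about $y_0$. By (2), $\kappa(E)\le c_n|E|$, where $c_n$ depends only on $n$. Covering by fine grid cubes extends this bound to every Jordan measurable $E\subset\Omega$.

*Step 2: a local bound.* Fix $y_0\in\Omega$, put $D=DU(y_0)$, and take $Q,Q'$ from Lemma 3.1. Let $\mathcal N$ be a small open ball about $y_0$, and suppose that $E=y+rQ\subset\mathcal N\cap\Omega$ with $r>0$. For $z\in Q$ and $|t|\le1$,

$$y+rz+tU(y+rz)=y+tU(y)+r\big((I+tD)z+e\big),\qquad |e|\le|z|\sup_{\mathcal N}\|DU-D\|.$$

The compact set $\bigcup_{|t|\le1}(I+tD)\overline Q$ lies in the open set $Q'$. So, if $\mathcal N$ is small enough, $\mathcal S(E)$ lies in the cylinder of slope $U(y)$ over $y+rQ'$. The function $\omega$ is positive and continuous. After shrinking $\mathcal N$ again, (2) gives, for all such $E$,

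$$\kappa(E)\le\frac{(1+\eta)\Delta(D)|E|}{1+2\|U(y)\|_1}\le(1+\eta)^2\int_E\omega. \tag{3}$$

*Step 3: exhaustion.* Let $E\subset\mathcal N\cap\Omega$ be Jordan measurable. Fill at least half its volume with grid cubes, and remove from each a homothet of $Q$ occupying a fixed fraction of that cube. The remainder is Jordan measurable, so we can repeat this.

After finitely many rounds, $E$ is a disjoint union of finitely many homothets of $Q$ and a remainder of arbitrarily small volume. Apply (3) to the homothets and Step 1 to the remainder. This gives $\kappa(E)\le(1+\eta)^2\int_E\omega$.

By compactness, $\Omega$ splits into finitely many cubes, each contained in one of the balls $\mathcal N$. Sum over these cubes and let $\eta\to0$. ∎

### 3.2. The upper bound in Theorem A

For $d=2$ the bound follows from $b(K)\le1$. Let $d\ge3$, and put

$$m=\lfloor n/2\rfloor,\qquad\varepsilon=(m+1)^{-1/4}<1.$$

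Note that $m+1\ge d/2$. Define a planar field by

$$v(p,q)=\frac1\pi\big(\sin\pi p\cos\pi q,\ -\cos\pi p\sin\pi q\big).$$

Group the first $2m$ coordinates of $y\in\mathbb R^n$ into pairs $y^1,\dots,y^m$. Set

$$U(y)=\varepsilon\big(v(y^1),\dots,v(y^m)\big),$$

with a final coordinate $0$ appended if $n$ is odd.

*The hypotheses of Proposition 3.2.* With $\alpha=\cos\pi p\cos\pi q$ and $\beta=\sin\pi p\sin\pi q$,

$$Dv=\begin{pmatrix}\alpha&-\beta\\ \beta&-\alpha\end{pmatrix},\qquad\|Dv\|\le|\alpha|+|\beta|\le1.$$

Thus $\|DU\|\le\varepsilon$.

Given $x\in[0,1]^2$ and $|t|\le1$, the contraction principle yields $(p,q)\in\mathbb R^2$ with $(p,q)+t\varepsilon v(p,q)=x$. For fixed $q$, the first coordinate of the left side is strictly increasing in $p$ and fixes $0$ and $1$. Hence $p\in[0,1]$, and likewise $q\in[0,1]$. This proves $\Omega\subset(\mathrm{id}+tU)(\Omega)$.

Now regard $y$ as a uniform random point of $\Omega$, so that the pairs $y^i$ are independent.

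*The numerator of $\omega$.* The matrix $Dv$ has trace zero and determinant

$$\beta^2-\alpha^2=-\tfrac12(\cos2\pi p+\cos2\pi q).$$

So the variables $J_i=\det Dv(y^i)$ are independent, with mean $0$ and variance $1/4$. Moreover,

$$\det(I+tDU)=\prod_{i=1}^m(1+t^2\varepsilon^2J_i)=\sum_{k=0}^m(t\varepsilon)^{2k}e_k(J_1,\dots,J_m),$$

where $e_k$ is the $k$-th elementary symmetric polynomial. Its monomials are orthogonal in $L^2$, so $\mathbb Ee_k^2=\binom mk4^{-k}$. Since $\varepsilon^2\sqrt m\le1$,

$$\|\Delta(DU)\|_{L^2}\le\sum_{k=0}^m\varepsilon^{2k}\|e_k\|_{L^2}\le\sum_{k=0}^m\Big(\frac{\varepsilon^2\sqrt m}{2}\Big)^k\le2. \tag{4}$$

*The denominator of $\omega$.* The variables $\xi_i=\pi\|v(y^i)\|_1$ are independent, lie in $[0,1]$, and have mean $\gamma=8/\pi^2$. With $Z=\sum\xi_i$,

$$1+2\|U\|_1=1+\frac{2\varepsilon}{\pi}Z\ge\frac{2\varepsilon}\pi\Big(Z+\frac32\Big)\ge\frac{2\varepsilon}\pi\sqrt{(Z+1)(Z+2)}.$$

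Since $(1-r)^\xi\le1-r\xi$ for $0\le r<1$ and $0\le\xi\le1$,

$$\mathbb E\frac1{(Z+1)(Z+2)}=\int_0^1r\,\mathbb E(1-r)^Z\,dr\le\int_0^1r(1-\gamma r)^m\,dr\le\frac1{\gamma^2(m+1)^2}.$$

Therefore

$$\big\|(1+2\|U\|_1)^{-1}\big\|_{L^2}\le\frac{\pi}{2\varepsilon\gamma(m+1)}=\frac{\pi^3}{16}(m+1)^{-3/4}. \tag{5}$$

Proposition 3.2, the Cauchy–Schwarz inequality, (4) and (5) give

$$b([0,1]^d)\le\frac{\pi^3}8\Big(\frac2d\Big)^{3/4}<7d^{-3/4}.\qquad∎$$

## 4. Proof of Theorem C

In this section $F''$ denotes the Hessian of $F$. We prove the following functional inequality and then pass to a limit.

**Proposition 4.1.** *Let $n\ge2$. Let $d\mu=e^{-V}dx$ be a probability measure on $\mathbb R^n$ with covariance $\Sigma$, where $V$ is smooth and $cI\le V''\le c^{-1}I$ for some $c>0$. Let $G$ be smooth, with $-V''\le G''\le V''$. Then for every $a\in\mathbb R^n$,*

$$\Big|\int\partial_aG\,d\mu\Big|\le\big(\sqrt n+\|G\|_{L^2(\mu)}\big)\langle\Sigma^{-1}a,a\rangle^{1/2}.$$

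After a translation, we may assume that $\mu$ is centered. We write $\mathbb E$ for integration against $\mu$ and $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

### 4.1. Moment coordinates

We use the following known fact. Let $\nu$ be a centered probability measure on an open Euclidean ball. Suppose that its density is $e^{-\rho}$, where $\rho$ is smooth on the closed ball and $\rho''\ge cI$. Then there is a smooth convex $\psi$ on $\mathbb R^n$ whose gradient is a diffeomorphism onto the ball and pushes $e^{-\psi}dz$ forward to $\nu$ [5, Theorem 1.1]. It satisfies $\psi''\le(4/c)I$ [10, Proposition 3.1 and Remark 3.5].

**Lemma 4.2.** *There is a smooth function $\psi$ such that $\nabla\psi$ is a diffeomorphism of $\mathbb R^n$, $0<\psi''\le(4/c)I$, and*

$$\log\det\psi''=V(\nabla\psi)-\psi.$$

*Proof.* Condition $\mu$ on $\{|x|<R\}$, and translate the result by $-m_R$ to obtain a centered measure $\mu_R$. Then $m_R\to0$ as $R\to\infty$. The cited fact gives a potential $\psi_R$ with

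$$\log\det\psi_R''=V(\nabla\psi_R+m_R)+\log\mu\{|x|<R\}-\psi_R. \tag{6}$$

Translate its argument so that $\nabla\psi_R(0)=0$, and put $g_R=\psi_R-\psi_R(0)\ge0$. The Hessian bound gives $g_R(y)\le2|y|^2/c$.

For $x=\nabla\psi_R(z)$, convexity gives $g_R(y)\ge\langle x,y-z\rangle$ and $\langle x,z\rangle\ge0$. Together with $g_R\ge0$, this yields

$$g_R(y)\ge\langle x,y\rangle_+-\langle x,z\rangle.$$

Integrate against $e^{-\psi_R(z)}dz$ and use $\int\langle\nabla\psi_R,z\rangle e^{-\psi_R}dz=n$. For large $R$ we obtain

$$g_R(y)\ge\int\langle x,y\rangle_+\,d\mu_R(x)-n\ge c_1|y|-n,$$

with $c_1>0$ independent of $R$. Consequently $\psi_R(0)=\log\int e^{-g_R}$ is bounded, and the functions $e^{-\psi_R}$ have a common integrable majorant.

On each compact set, the right side of (6) is now bounded and Lipschitz, uniformly in $R$. Together with the upper Hessian bound, this bounds $\psi_R''$ from below on compact sets. The interior Evans–Krylov and Schauder estimates then give a subsequence converging smoothly on compact sets. The limit $\psi$ satisfies the stated equation and Hessian bounds, and $\int e^{-\psi}=1$.

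Since $\psi''>0$, the map $\nabla\psi$ is an injective local diffeomorphism. By change of variables, its image has $\mu$-measure one and so is dense. The Legendre transform $\psi^*$ is thus finite on a dense set, and hence everywhere. It has a subgradient at every point, so $\nabla\psi$ is onto. ∎

Put $\varphi=\psi^*$ and $\tau=(\tau^{ij})=(\varphi'')^{-1}$. Then $0<\tau\le(4/c)I$ and

$$V=\langle x,\nabla\varphi\rangle-\varphi-\log\det\varphi''. \tag{7}$$

In Sections 4.1–4.4, repeated indices are summed, and coordinate subscripts on scalar functions denote derivatives. Let $\delta_j=V_j-\partial_j$ be the formal adjoint of $\partial_j$ in $L^2(\mu)$. It satisfies

$$\partial_k\delta_j=\delta_j\partial_k+V_{jk}. \tag{8}$$

We have $\partial_k\tau^{ij}=-\tau^{ia}\varphi_{abk}\tau^{bj}$. In particular, $\tau^{lk}\partial_k\tau^{ij}$ is symmetric in $i,j,l$. Differentiating (7) gives $V_j=x^k\varphi_{kj}-\tau^{ab}\varphi_{abj}$, and therefore

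$$\delta_j\tau^{ij}=x^i. \tag{9}$$

This is Fathi's Stein kernel identity [9]. Since $\tau$ and $V''$ are bounded, integration by parts gives

$$\mathbb E\operatorname{tr}(\tau V'')=\mathbb E\langle x,\nabla V\rangle=n. \tag{10}$$

Finally, define the formally symmetric operator

$$Aw=\delta_i(\tau^{ij}w_j)=x^jw_j-\tau^{ij}w_{ij}.$$

### 4.2. The tensor estimate

For $w\in C_c^\infty(\mathbb R^n)$, define the compactly supported fields

$$H^i_l=\tau^{im}w_{ml},\qquad W^{ij}=H^i_l\tau^{lj},\qquad Y^i=\delta_jW^{ij},\qquad N^i_k=\partial_kY^i,\qquad f=\delta_iY^i.$$

Thus $W=\tau w''\tau$ is symmetric. For every smooth $F$, two integrations by parts give

$$\mathbb E[fF]=\mathbb E\langle Y,\nabla F\rangle=\mathbb E\operatorname{tr}(WF''). \tag{11}$$

By (9),

$$Y^i=x^lH^i_l-\tau^{lj}\partial_jH^i_l. \tag{12}$$

Put $h=(A-1)w$, so that $h_k=x^lw_{kl}-\tau^{lj}w_{klj}-(\partial_k\tau^{lm})w_{lm}$. Expanding (12) and using the symmetry of $\tau^{lk}\partial_k\tau^{ij}$, we get $Y^i=\tau^{ik}h_k$. Hence

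$$f=A(A-1)w.$$

The same symmetry shows that the matrix

$$(N\tau)^{il}=\tau^{lk}(\partial_k\tau^{im})h_m+\tau^{lk}\tau^{im}h_{mk}$$

is symmetric.

**Lemma 4.3.** $\ \mathbb E\operatorname{tr}(V''W\tau^{-1}W)\le\mathbb E\operatorname{tr}(N^2)$.

*Proof.* We compute $N$ in two ways, first from (8), and then from (12) and (9):

$$N^i_k=\delta_j\partial_kW^{ij}+V_{jk}W^{ij},$$

$$N^i_k=H^i_k+\delta_j(\tau^{lj}\partial_kH^i_l)-(\partial_k\tau^{lj})\partial_jH^i_l.$$

Multiply each identity by $H^k_i$, integrate by parts, and add. This gives

$$2\,\mathbb E\operatorname{tr}(NH)=\mathbb E\operatorname{tr}(V''W\tau^{-1}W)+\mathbb E\operatorname{tr}(H^2)+\mathbb E(R_1+R_2), \tag{13}$$

where

$$R_1=\partial_kW^{ij}\,\partial_jH^k_i,\qquad R_2=\tau^{lj}\,\partial_kH^i_l\,\partial_jH^k_i-(\partial_k\tau^{lj})(\partial_jH^i_l)H^k_i.$$

Both $R_1$ and $R_2$ are invariant under linear changes of coordinates. At a given point we may therefore assume that $\tau=I$ and $w''=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. At that point, $T_{ijk}=w_{ijk}$ and $S_{ijk}=\partial_k\tau^{ij}=-\varphi_{ijk}$ are fully symmetric. Without summation,

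$$\partial_kH^i_j=T_{ijk}+\lambda_jS_{ijk},\qquad\partial_kW^{ij}=T_{ijk}+(\lambda_i+\lambda_j)S_{ijk}.$$

Abbreviate $T=T_{ijk}$ and $S=S_{ijk}$. Then

$$R_1=\sum_{i,j,k}\big(T+(\lambda_i+\lambda_j)S\big)(T+\lambda_iS),$$

$$R_2=\sum_{i,j,k}\big[(T+\lambda_jS)(T+\lambda_iS)-\lambda_iS(T+\lambda_jS)\big]=\sum_{i,j,k}(T+\lambda_jS)T.$$

Adding and symmetrizing in $i,j$ gives

$$R_1+R_2=2\sum_{i,j,k}\Big(T+\frac{\lambda_i+\lambda_j}2S\Big)^2\ge0.$$

Since $(N-H)\tau$ is symmetric, $N-H$ is similar to a symmetric matrix. So $\operatorname{tr}((N-H)^2)\ge0$, that is,

$$2\operatorname{tr}(NH)-\operatorname{tr}(H^2)\le\operatorname{tr}(N^2).$$

The lemma now follows from (13). ∎

### 4.3. Density of the test functions

**Lemma 4.4.** *The closure of $\{A(A-1)w:w\in C_c^\infty\}$ in $L^2(\mu)$ contains every function orthogonal to all affine functions.*

*Proof.* Let $F\in L^2(\mu)$ be orthogonal to this range. We must show that $F$ is affine. We have $A(A-1)F=0$ in distributions, so $F$ is smooth by elliptic regularity. Put $g=AF$. Then $Ag=g$.

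Write $\Gamma(p,q)=\langle\tau\nabla p,\nabla q\rangle$ and $\Gamma(p)=\Gamma(p,p)$, so that

$$A(pq)=pAq+qAp-2\Gamma(p,q).$$

If $Ap=\lambda p$ and $\zeta\in C_c^\infty$, then testing against $\zeta^2p$ and applying Cauchy–Schwarz gives

$$\mathbb E[\zeta^2\Gamma(p)]\le2\lambda\,\mathbb E[\zeta^2p^2]+4\,\mathbb E[p^2\Gamma(\zeta)]. \tag{14}$$

Let $\eta(x)=\eta_0(x/r)$ for $r\ge1$, where $\eta_0\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ on the unit ball. Since $\tau$ is bounded,

$$\Gamma(\eta)\le C/r^2,\qquad|A\eta|\le C\,\mathbf 1_{\{|x|\ge r\}}.$$

Here and below $C$ denotes constants independent of $r$.

*First, $g\in L^2(\mu)$.* By (14) with $\zeta=\eta^3$, we have $\mathbb E[\eta^6\Gamma(g)]\le C\|\eta^2g\|_2^2$. Hence

$$A(\eta^4g)=\eta^4g+g\big(4\eta^3A\eta-12\eta^2\Gamma(\eta)\big)-8\eta^3\Gamma(\eta,g)$$

has norm at most $C\|\eta^2g\|_2$. It follows that

$$\|\eta^2g\|_2^2=\mathbb E[F\,A(\eta^4g)]\le C\|F\|_2\|\eta^2g\|_2.$$

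Letting $r\to\infty$ gives $g\in L^2(\mu)$.

*Next, $F-g$ is constant.* It lies in $L^2(\mu)$ and satisfies $A(F-g)=0$. Apply (14) with $\lambda=0$ and $\zeta=\eta$, and let $r\to\infty$.

*Finally, $g$ is affine.* By (14), $\mathbb E\,\Gamma(g)<\infty$. For $w=\eta g$ we therefore have

$$(A-1)w=gA\eta-2\Gamma(\eta,g)\to0\quad\text{in }L^2(\mu)$$

as $r\to\infty$, and $\|Aw\|_2$ stays bounded. By (11),

$$\mathbb E\|\tau^{1/2}w''\tau^{1/2}\|_{HS}^2=\mathbb E[Aw\cdot(A-1)w]\to0.$$

Since $w=g$ on $\{|x|<r\}$, we conclude that $g''=0$. ∎

### 4.4. Proof of Proposition 4.1

Take $w\in C_c^\infty$ and the associated fields from Section 4.2. By (8),

$$\mathbb Ef^2=\mathbb E[Y^k\partial_k\delta_iY^i]=\mathbb E\operatorname{tr}(N^2)+\mathbb E\langle V''Y,Y\rangle.$$

Also $\mathbb E[f\,\partial_aV]=\mathbb E\langle V''a,Y\rangle$ and $\mathbb E(\partial_aV)^2=\mathbb E\langle V''a,a\rangle$. Combining these identities,

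$$\|f-\partial_aV\|_2^2=\mathbb E\operatorname{tr}(N^2)+\mathbb E\langle V''(Y-a),Y-a\rangle\ge\mathbb E\operatorname{tr}(N^2). \tag{15}$$

The hypothesis on $G$ means that $G''=(V'')^{1/2}J(V'')^{1/2}$ with $\|J\|\le1$. Thus, pointwise,

$$|\operatorname{tr}(G''W)|\le\|\tau^{1/2}(V'')^{1/2}\|_{HS}\,\|(V'')^{1/2}W\tau^{-1/2}\|_{HS}.$$

The squares of the two factors are $\operatorname{tr}(\tau V'')$ and $\operatorname{tr}(V''W\tau^{-1}W)$. By (11), Cauchy–Schwarz, (10), Lemma 4.3 and (15),

$$|\mathbb E[fG]|\le\sqrt n\,\|f-\partial_aV\|_2. \tag{16}$$

Both $G$ and $\partial_aV$ have polynomial growth, so they lie in $L^2(\mu)$. By Lemma 4.4, (16) extends to every $f\in L^2(\mu)$ orthogonal to the affine functions.

Let $\ell(x)=\langle\Sigma^{-1}a,x\rangle$. Since $\mathbb E\,\partial_aV=0=\mathbb E\ell$ and $\mathbb E[x\,\partial_aV]=a=\mathbb E[x\ell]$, we may take $f=\partial_aV-\ell$. Using $\mathbb E[G\,\partial_aV]=\mathbb E\,\partial_aG$, we obtain

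$$\big|\mathbb E\,\partial_aG-\mathbb E[\ell G]\big|\le\sqrt n\,\|\ell\|_2.$$

As $\|\ell\|_2^2=\langle\Sigma^{-1}a,a\rangle$, the proposition follows. ∎

### 4.5. Passing to convex bodies

We use the standard cone construction, as in [8]. By approximation, assume that $K$ is an isotropic polytope

$$K=\{y:\langle\theta_i,y\rangle\le h_i\text{ for all }i\},\qquad h_i>0.$$

Put $n=d+1$, write $x=(y,s)\in\mathbb R^d\times\mathbb R$, and set $\ell_i(x)=\langle\theta_i,y\rangle-h_is$. Then

$$\mathcal C=\{x:\ell_i(x)\le0\text{ for all }i\}=\{(y,s):s\ge0,\ y\in sK\}.$$

Choose a smooth convex function $\chi$ on $\mathbb R$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, has bounded second derivative, and satisfies $\chi(t)\ge t-1$. For $k\ge1$, define

$$\Phi^{(k)}=\sum_i\chi(k\ell_i),\qquad G^{(k)}=\sum_i\operatorname{sign}\langle\theta_i,u\rangle\,\chi(k\ell_i),$$

$$V^{(k)}=s+\frac{|x|^2}k+\Phi^{(k)}+\log Z_k.$$

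Here $Z_k$ is chosen so that $\rho_k=e^{-V^{(k)}}$ is a probability density. Each pair $V^{(k)},G^{(k)}$ satisfies the hypotheses of Proposition 4.1. We apply it with $a=(u,0)$.

*The right side.* Since $s>0$ on $\mathcal C\setminus\{0\}$, compactness of the sphere gives $k_0$ and $c_0>0$ with $s+k_0\sum_i(\ell_i)_+\ge c_0|x|$. Hence, for $k\ge2k_0$,

$$\big(1+(\Phi^{(k)})^2\big)e^{-s-\Phi^{(k)}}\le Ce^{-s-\Phi^{(k)}/2}\le C'e^{-c_0|x|},$$

with constants independent of $k$. Moreover, $\Phi^{(k)}$ vanishes on $\mathcal C$ and tends to infinity off $\mathcal C$. By dominated convergence,

$$\rho_k\to\rho=\frac{e^{-s}\mathbf 1_{\mathcal C}}{d!\,|K|}$$

pointwise and in all moments. Since $|G^{(k)}|\le\Phi^{(k)}$, we also get $\int(G^{(k)})^2\rho_k\to0$.

Under $\rho$, the vector $x$ has the form $(sX,s)$. Here $X$ is uniform in $K$, and $s$ is independent of $X$ with density $s^de^{-s}/d!$. The covariance is block diagonal, with $y$-block $(d+1)(d+2)I$. Proposition 4.1 therefore gives

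$$\limsup_k\int\partial_aG^{(k)}\rho_k\le\frac{\sqrt{d+1}}{\sqrt{(d+1)(d+2)}}=\frac1{\sqrt{d+2}}. \tag{17}$$

*The left side.* The choice of signs gives $|\partial_aV^{(k)}|\le\partial_aG^{(k)}+2|x|/k$. Also,

$$\int|\partial_aV^{(k)}|\rho_k=\int|\partial_a\rho_k|\ge2\int_{a^\perp}\sup_t\rho_k(z+ta)\,dz.$$

By Fatou's lemma,

$$\liminf_k\int\partial_aG^{(k)}\rho_k\ge2\int_0^\infty\frac{e^{-s}s^{d-1}|P_uK|}{d!\,|K|}\,ds=\frac{2|P_uK|}{d\,|K|}.$$

Comparing with (17) proves Theorem C, and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

We round the corners of $K$. This reduces the bound on chord lengths to first order and loses volume only to second order. See [17] for the classical facts used here.

Let $S(L)$ denote the surface area of $L$, put $S=S(K)$, and let $\sigma$ be the surface area measure of $K$. Replace $K$ by its volume-preserving affine image of least surface area. By Petty's theorem [16], we then have $\int\langle w,\theta\rangle^2d\sigma(\theta)=S|w|^2/d$.

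Cauchy's projection formula extends $M_K$ to a norm, and Cauchy–Schwarz gives

$$M_K(w)=\frac1{2|K|}\int|\langle w,\theta\rangle|\,d\sigma(\theta)\le\frac{S\,|w|}{2\sqrt d\,|K|}. \tag{18}$$

Let $\mathbb B$ be the closed unit ball, and let $K_t=\{x:x+t\mathbb B\subset K\}$. Put

$$\varepsilon=(1-q^d)\frac{|K|}S,\qquad K'=K_\varepsilon+\varepsilon\mathbb B\subset K.$$

*The volume of $K'$.* Up to the inradius, $|K_t|=|K|-\int_0^tS(K_r)\,dr$. By the Brunn–Minkowski inequality, $g(t)=(|K_t|/|K|)^{1/d}$ is concave there.

Since $S(K_r)\le S$, the number $\varepsilon$ is less than the inradius, and $p=g(\varepsilon)\ge q$. Concavity gives $-\varepsilon g'(\varepsilon)\ge1-p$ and $-g'(\varepsilon)\ge-g'(0)$. As $S(K_t)=-d|K|g(t)^{d-1}g'(t)$, these inequalities say that

$$\varepsilon S(K_\varepsilon)\ge d\,p^{d-1}(1-p)|K|,\qquad S(K_\varepsilon)\ge p^{d-1}S. \tag{19}$$

By Steiner's formula,

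$$\frac{|K'|}{|K|}\ge\frac{|K_\varepsilon|+\varepsilon S(K_\varepsilon)}{|K|}\ge dp^{d-1}-(d-1)p^d\ge dq^{d-1}-(d-1)q^d. \tag{20}$$

The last step holds because this polynomial increases on $[0,1]$.

*The chords of $K'$.* Let $h_K$ be the support function of $K$. For $x\in K_\varepsilon$, the function

$$\theta\mapsto h_K(\theta)-\varepsilon-\langle x,\theta\rangle$$

is nonnegative, with $\sigma$-integral $d|K|-\varepsilon S$. For $x,y\in K_\varepsilon$, the quantity $|\langle x-y,\theta\rangle|$ is at most the sum of the two corresponding functions. Hence $M_K(x-y)\le d-\varepsilon S/|K|$.

By (18), the diameter of $K'$ in the norm $M_K$ is therefore at most

$$L=d-\frac{\varepsilon S}{|K|}+\frac{\varepsilon S}{\sqrt d\,|K|}=d-(1-q^d)(1-d^{-1/2}).$$

Lemma 2.1 with $f=\mathbf 1_{K'}$ gives $b(K)\ge|K'|/(L|K|)$. Together with (20), this is the stated inequality.

As $q\to1$, the numerator in Theorem B is $1-O((1-q)^2)$, while $d-L$ is of exact order $1-q$. Thus $b_d>1/d$.

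*Dimension three.* We keep the quadratic term of Steiner's formula. By Minkowski's inequality, it is at least $\varepsilon^2\sqrt{4\pi S(K_\varepsilon)}$.

Ball's reverse isoperimetric inequality [2] gives $S^3\le216\sqrt3\,|K|^2$ for a three-dimensional body in the position of least surface area. By (19), the quadratic term divided by $|K|$ is therefore at least

$$q(1-q^3)^2\sqrt{\frac{4\pi|K|^2}{S^3}}\ge0.18\,q(1-q^3)^2.$$

For $q=0.9$ this yields

$$\frac{|K'|}{|K|}\ge0.972+0.18\cdot0.9\cdot0.271^2>0.983,\qquad L=3-0.271\,(1-3^{-1/2})<2.886.$$

Hence $b_3\ge0.983/2.886>0.34$. ∎
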